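\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}

\title{A short proof of the large deviations for Markovian Hawkes processes with a large initial intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Hawkes process is a point process in which each point raises the arrival rate of later points. For the linear process with an exponential kernel, X.~Gao and Zhu obtained sample-path and scalar large deviation principles as the initial intensity tends to infinity. We give a short proof of these results, in the uniform topology and for all values of the parameters. It rests on the monotonicity of the counting process and on one family of affine functionals. It needs no estimate of the oscillation of paths, and the only theorem of large deviations theory that it quotes is the contraction principle.
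\end{abstract}

\section{Introduction}

Let $N$ be a simple point process on $(0,\infty)$, and write $N_t$ for the number of its points in $(0,t]$. It is called a Hawkes process \cite{Hawkes} when its intensity is a function of a weighted sum over the earlier points. This paper concerns the linear Markovian case. Fix $\alpha,\beta>0$ and $\mu\geq0$. For real $n>0$, let $N^n$ have intensity
\begin{equation}\label{eq:model}
\lambda^n_t=\mu+Z^n_{t-},\qquad\text{where}\qquad
Z^n_t=ne^{-\beta t}+\int_{(0,t]}\alpha e^{-\beta(t-s)}\,dN^n_s .
\end{equation}
Since $\lambda^n_t\leq\mu+n+\alpha N^n_{t-}$, the process is dominated by a linear birth process and does not explode.

X.~Gao and Zhu \cite[Theorems 1 and 2]{GZ} proved that, as $n\to\infty$, the paths of $Z^n/n$ and $N^n/n$ on $[0,T]$ satisfy large deviation principles in the uniform topology. They also expressed the rate functions of the terminal values through an ordinary differential equation (ODE). Their proof starts from the moment generating functions and checks the hypotheses of the G\"artner--Ellis theorem, separately for $\alpha\geq\beta$ and $\alpha<\beta$. It then establishes superexponential estimates on the size and oscillation of paths, passes from finite-dimensional distributions to paths by refining partitions, and applies two theorems of Feng and Kurtz \cite{FK}.

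Our contribution is a shorter proof of both theorems in full. We treat $N^n$ first and use three observations.
\begin{itemize}
\item The paths of $N^n/n$ are monotone. A bound on the terminal value therefore gives weak compactness, and weak convergence to a path of finite rate is automatically uniform. This replaces exponential tightness in path space.
\item The rate function is a supremum of weakly continuous affine functionals $\Psi_f$. When $f$ is built from the ODE, $\Psi_f$ depends only on terminal values. This one identity gives both the bound on the terminal value and the scalar rate functions.
\item Every path of finite rate is the mean of a Poisson process to which we can change measure. The lower bound is then a law of large numbers, and paths never have to be regularized.
\end{itemize}

We now place the argument in the literature. The closest later result on Hawkes processes is that of F.~Gao and Zhu \cite{FGZ}, for nonlinear processes with empty history, a large rate function and a small kernel. They prove a local large deviation principle by a change of measure, and then two exponential tightness estimates, one for the size of paths and one for their oscillation. They assume a smallness condition, which for the kernel in \eqref{eq:model} reads $\alpha(1-e^{-\beta T})<\beta$. The oscillation estimate and the smallness condition are both absent here. Exponential martingales have also been used for mean-field \cite{FGZmf} and space--time \cite{GWZ} Hawkes processes. General theories for jump processes can be found in \cite{LP,SW,FK}; we use none of their results.

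The individual tools are not new. An upper bound from exponential martingales and a lower bound from a change of measure form a classical scheme; see Kipnis, Olla and Varadhan \cite{KOV}. Weak topologies on paths of bounded variation were used by Lynch and Sethuraman \cite{LS}, and changes of topology for monotone paths by Puhalskii and Whitt \cite{PW}. Closest in method are Patterson and Renger \cite{PR}. They treat reaction fluxes in a weak topology, with rates bounded on the reachable states, and they prove a dual formula like our Lemma~\ref{lem:psi}(ii) by the same truncation. Their lower bound passes through several approximation lemmas. Finally, the ODEs and the optimal paths used below come from \cite{GZ}, whose appendix carries out the integration by parts of Lemma~\ref{lem:ode} along the optimal path. We apply it to every path.

Section~\ref{sec:main} fixes the notation and states the two theorems. Section~\ref{sec:proofs} contains the proofs.

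\section{Main results}\label{sec:main}

\subsection{Notation and background}

Fix $T>0$. We use the following spaces.
\begin{itemize}
\item $D[0,T]$ is the set of nonnegative c\`adl\`ag functions on $[0,T]$, with the supremum norm $\|\cdot\|$.
\item $\AC_x[0,T]$ consists of its absolutely continuous elements that start at $x$, and $\AC_0^+[0,T]$ of the nondecreasing elements of $\AC_0[0,T]$.
\item $\M$ consists of all nondecreasing elements of $D[0,T]$. Each $h\in\M$ is the distribution function of a finite measure $dh$ on $[0,T]$, which has mass $h(0)$ at the origin. Thus $h\in\AC_0^+[0,T]$ exactly when $dh\ll dt$.
\end{itemize}
Topological terms refer to the supremum norm unless we say ``weakly''. The weak topology on $\M$ is generated by the maps $h\mapsto\int f\,dh$ with $f\in C[0,T]$.

Random elements $Y^n$ of a metric space satisfy the large deviation principle (LDP) with speed $n$ and good rate function $I\geq 0$ if the level sets $\{I\leq m\}$ are compact and
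\[
-\inf_{B^o}I\leq\liminf_{n\to\infty}\frac1n\log\PP(Y^n\in B)\leq\limsup_{n\to\infty}\frac1n\log\PP(Y^n\in B)\leq-\inf_{\overline B}I
\]
for every set $B$ such that $\{Y^n\in B\}$ is an event for all $n$. In $D[0,T]$ this includes all Borel sets of the Skorokhod topology.

Besides basic measure theory, ODE theory and laws of large numbers, we use four textbook facts.
\begin{enumerate}
\item[(F1)] \emph{Helly's and P\'olya's theorems.} For $K<\infty$, the set $\{h\in\M:h(T)\leq K\}$ is compact and metrizable in the weak topology. If $h_k\to h$ weakly and $dh$ has no atoms, then $\|h_k-h\|\to0$.

\item[(F2)] \emph{The likelihood of a point process} \cite[Section 7.2]{DVJ}. Let $\Omega$ be the set of finite configurations $0<t_1<\dots<t_k\leq T$, $k\geq0$. Let $\sigma$ be the measure on $\Omega$ that equals $dt_1\cdots dt_k$ on $k$-point configurations and gives mass one to the empty configuration. Let $\nu_t\geq0$ be a measurable function of $t$ and of the points before $t$, integrable in $t$. On the event that it does not explode by time $T$, the process with intensity $\nu$ has $\sigma$-density
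\[
L(\nu)=\nu_{t_1}\cdots\nu_{t_k}\exp\Big(-\int_0^T\nu_t\,dt\Big).
\]
In particular, $\int L(\nu)\,d\sigma\leq1$.

\item[(F3)] \emph{The contraction principle} \cite[Theorem 4.2.1]{DZ}. If $Y^n$ satisfies the LDP with good rate function $I$, and $\pi$ is a continuous map into a metric space, then $\pi(Y^n)$ satisfies the LDP with good rate function $y\mapsto\inf\{I(x):\pi(x)=y\}$.

\item[(F4)] \emph{Convex duality} \cite[Theorem 12.2]{Rock}. If $V:\R\to[0,\infty]$ is convex, lower semicontinuous and somewhere finite, then $V(x)=\sup_\theta\{\theta x-V^*(\theta)\}$, where $V^*(\theta)=\sup_x\{\theta x-V(x)\}$.
\end{enumerate}

\subsection{Large deviations for large initial intensity}

For $x\geq0$ and $y>0$, let $R(x,y)=x\log(x/y)-x+y$, with $0\log0=0$. For $h\in\M$, let
\[
Gh(t)=e^{-\beta t}+\alpha\int_{[0,t]}e^{-\beta(t-s)}\,dh(s),\qquad 0\leq t\leq T.
\]

\begin{theorem}[{\cite[Theorem 1]{GZ}}]\label{thm:Z}
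The paths $(Z^n_t/n)_{0\leq t\leq T}$ satisfy the LDP on $D[0,T]$, in the uniform topology, with speed $n$ and good rate function
\[
I_Z(g)=\int_0^TR\Big(\frac{g'(t)+\beta g(t)}{\alpha},\,g(t)\Big)\,dt
\]
if $g\in\AC_1[0,T]$ and $g'\geq-\beta g$ almost everywhere, and $I_Z(g)=\infty$ otherwise. The variables $Z^n_T/n$ satisfy the LDP on $(0,\infty)$ with speed $n$ and good rate function
\begin{equation}\label{eq:J}
J(x;T)=\inf_{g(T)=x}I_Z(g)=\sup_{\theta\in\R}\{\theta x-A(T;\theta)\},
\end{equation}
where $A=A(\,\cdot\,;\theta)$ solves $A'=-\beta A+e^{\alpha A}-1$ with $A(0)=\theta$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{GZ}}]\label{thm:N}
The paths $(N^n_t/n)_{0\leq t\leq T}$ satisfy the LDP on $D[0,T]$, in the uniform topology, with speed $n$ and good rate function
\[
I_N(h)=\int_0^TR\big(h'(t),Gh(t)\big)\,dt
\]
if $h\in\AC_0^+[0,T]$, and $I_N(h)=\infty$ otherwise. The variables $N^n_T/n$ satisfy the LDP on $[0,\infty)$ with speed $n$ and good rate function
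\begin{equation}\label{eq:H}
H(x;T)=\inf_{h(T)=x}I_N(h)=\sup_{\theta\in\R}\Big\{\theta x-C\Big(T;\frac\theta\alpha\Big)+\frac\theta\alpha\Big\},
\end{equation}
where $C=C(\,\cdot\,;\theta/\alpha)$ solves $C'=-\beta C+e^{\alpha C}-1+\beta\theta/\alpha$ with $C(0)=\theta/\alpha$.
\end{theorem}

We add two comments on the ODEs.
\begin{enumerate}
\item[(a)] Both are cases of one equation. For $p,q\in\R$, let $a=a(\,\cdot\,;p,q)$ solve
\begin{equation}\label{eq:ode}
a'=-\beta a+e^{\alpha a+q}-1,\qquad a(0)=p.
\end{equation}
Then $A(t;\theta)=a(t;\theta,0)$ and $C(t;\theta/\alpha)-\theta/\alpha=a(t;0,\theta)$.
\item[(b)] Since $a'\geq-\beta a-1$, a solution can cease to exist at a finite time only by tending to $+\infty$. As in \cite{GZ}, its value is $+\infty$ from that time on.
\end{enumerate}

\section{Proofs of Theorems~\ref{thm:Z} and \ref{thm:N}}\label{sec:proofs}

Put $X^n=N^n/n\in\M$, so that $Z^n/n=GX^n$. Integration by parts gives
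\[
Gh(t)=e^{-\beta t}+\alpha h(t)-\alpha\beta\int_0^te^{-\beta(t-s)}h(s)\,ds.
\]
Hence the affine map $G$ satisfies
\begin{equation}\label{eq:G}
Gh\geq e^{-\beta T},\qquad\|Gh-G\tilde h\|\leq2\alpha\|h-\tilde h\|.
\end{equation}
Moreover, with the convention $h(0-)=0$, the function $g=Gh$ is the unique solution of
\begin{equation}\label{eq:dg}
dg=\alpha\,dh-\beta g\,dt,\qquad g(0-)=1.
\end{equation}

\subsection{A family of affine functionals}

For a bounded Borel function $f$ on $[0,T]$ and $h\in\M$, define
\[
\Psi_f(h)=\int_{[0,T]}f\,dh-\int_0^T(e^{f}-1)\,Gh\,dt.
\]

\begin{lemma}\label{lem:psi}
\begin{enumerate}
\item[\rm(i)] If $f\in C[0,T]$, then $\Psi_f$ is affine and weakly continuous, and for all $n$,
\[
\EE\big[e^{n\Psi_f(X^n)}\big]\leq\exp\Big(\mu\int_0^T(e^f-1)\,dt\Big).
\]
\item[\rm(ii)] For every $h\in\M$, we have $I_N(h)=\sup_{f\in C[0,T]}\Psi_f(h)$.
\end{enumerate}
\end{lemma}

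\begin{proof}
(i) By Fubini's theorem, $\Psi_f(h)=\int(f-\alpha k)\,dh-k(0)$, where $k$ is the continuous function $k(s)=\int_s^Te^{-\beta(t-s)}(e^{f(t)}-1)\,dt$. This proves the first claim. Since $\lambda^n_t=\mu+nGX^n(t)$ for almost every $t$,
\[
\frac{L(e^f\lambda^n)}{L(\lambda^n)}=\exp\Big(n\Psi_f(X^n)-\mu\int_0^T(e^f-1)\,dt\Big).
\]
By (F2), the left side has expectation $\int L(e^f\lambda^n)\,d\sigma\leq1$.

(ii) Fix $h$ and let $g=Gh$. Every bounded Borel function is a $(dh+dt)$-almost everywhere limit of uniformly bounded continuous functions. By dominated convergence, we may therefore take the supremum over bounded Borel $f$.

If $dh$ charges a Lebesgue null set $S$, then $\Psi_{M1_S}(h)=M\,dh(S)\to\infty$ as $M\to\infty$, as required. Otherwise $h\in\AC_0^+[0,T]$ and $\Psi_f(h)=\int_0^T\big(fh'-(e^f-1)g\big)\,dt$. The concave function $u\mapsto ux-(e^u-1)y$ vanishes at $0$ and has supremum $R(x,y)$, reached at $u=\log(x/y)\in[-\infty,\infty)$. Hence $\Psi_f(h)\leq I_N(h)$. If $f$ is $\log(h'/g)$ truncated to $[-M,M]$, the integrand is nonnegative and increases to $R(h',g)$ as $M\to\infty$. Monotone convergence finishes the proof.
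\end{proof}

The next lemma chooses $f$ so that $\Psi_f$ depends on terminal values only.

\begin{lemma}\label{lem:ode}
Let $p,q\in\R$, and let $a$ solve \eqref{eq:ode}.
\begin{enumerate}
\item[\rm(i)] If $a(T)<\infty$ and $f(t)=\alpha a(T-t)+q$, then for all $h\in\M$,
\[
\Psi_f(h)=p\,Gh(T)+q\,h(T)-a(T).
\]
\item[\rm(ii)] Whether or not $a(T)$ is finite,
\[
\sup_{h\in\M}\big\{p\,Gh(T)+q\,h(T)-I_N(h)\big\}=a(T).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $b(t)=a(T-t)$ and $g=Gh$. Wherever $b$ is finite, we have $f=\alpha b+q$ and $b'=\beta b-(e^f-1)$. So \eqref{eq:dg} gives
\begin{equation}\label{eq:exact}
d(bg+qh)=f\,dh-(e^f-1)g\,dt.
\end{equation}
Integrate this over $[0,T]$.

(ii) Given a bounded Borel function $w\geq0$, put $g(t)=\exp\int_0^t(\alpha w-\beta)\,ds$ and $h_w(t)=\int_0^twg\,ds$. Then $g=Gh_w$ by \eqref{eq:dg}, and $h_w'=wg$. Wherever $w=e^f$, we therefore have
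\begin{equation}\label{eq:opt}
R(h_w',g)=fh_w'-(e^f-1)g.
\end{equation}

If $a(T)<\infty$, the supremum is at most $a(T)$ by part (i) and Lemma~\ref{lem:psi}(ii). By \eqref{eq:opt}, this value is attained at $h_w$ with $w=e^f$.

Suppose instead that $a$ blows up at a time $\tau\leq T$. Take $0<s<\tau$, and let $w=0$ on $[0,T-s)$ and $w=e^f$ on $[T-s,T]$. On the first interval, $h_w=0$ and $R(h_w',g)=g=e^{-\beta t}\leq1$. On the second we integrate \eqref{eq:opt} using \eqref{eq:exact}. The result is
\[
I_N(h_w)\leq T+p\,g(T)+q\,h_w(T)-a(s)e^{-\beta(T-s)}.
\]
The supremum is thus at least $a(s)e^{-\beta(T-s)}-T$, which tends to $\infty$ as $s\uparrow\tau$.
\end{proof}

For $p=q=0$, the solution of \eqref{eq:ode} is $a\equiv0$. By continuous dependence on the parameter, $c:=a(T;0,q_0)$ is finite for some $q_0>0$. Lemma~\ref{lem:ode}(i) then provides $f_0\in C[0,T]$ with
\begin{equation}\label{eq:f0}
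\Psi_{f_0}(h)=q_0h(T)-c,\qquad h\in\M.
\end{equation}
By (F1), each set $\{\Psi_{f_0}\leq m\}$ is weakly compact and weakly metrizable.

\subsection{Proofs of Theorems~\ref{thm:Z} and \ref{thm:N}}

Steps 1--3 show that $X^n$ satisfies the LDP on $(\M,\|\cdot\|)$ with good rate function $I_N$. Step 4 deduces both theorems.

\medskip\noindent\textbf{Step 1.} \emph{The rate function is good.}
By Lemma~\ref{lem:psi}, the level set $\{I_N\leq m\}$ is a weakly closed subset of $\{\Psi_{f_0}\leq m\}$. So every sequence in it has a subsequence that converges weakly to some $h$ with $I_N(h)\leq m$. Then $dh$ has no atoms, and the convergence is uniform by (F1).

\medskip\noindent\textbf{Step 2.} \emph{The upper bound.}
Let $B\subset\M$, and let $m<\inf_{\overline B}I_N$ be a real number. The weak closure $F$ of $B\cap\{\Psi_{f_0}\leq m\}$ is weakly compact, and each $h\in F$ is the weak limit of a sequence in $B$. If $I_N(h)<\infty$, this sequence converges uniformly by (F1), so that $h\in\overline B$. Hence $I_N>m$ everywhere on $F$.

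By Lemma~\ref{lem:psi}, the weakly open sets $\{\Psi_f>m\}$, $f\in C[0,T]$, cover $F$. Let $f_1,\dots,f_r$ give a finite subcover. Then $B\subset\bigcup_{i=0}^r\{\Psi_{f_i}>m\}$. Markov's inequality and Lemma~\ref{lem:psi}(i) yield
\[
\PP(X^n\in B)\leq e^{-nm}\sum_{i=0}^r\exp\Big(\mu\int_0^T(e^{f_i}-1)\,dt\Big).
\]
The sum does not depend on $n$. Letting $n\to\infty$ and then $m\uparrow\inf_{\overline B}I_N$ gives the upper bound.

\medskip\noindent\textbf{Step 3.} \emph{The lower bound.}
Fix $h$ with $I_N(h)<\infty$, and let $g=Gh$. The function $\ell=\log(h'/g)$ is $dh$-integrable, because $\ell h'=R(h',g)+h'-g$.

Regard $X^n$ and $\lambda^n$ as functions on $\Omega$, and let $\QQ_n=L(nh')\,\sigma$ be the law of the Poisson process with intensity $nh'$. Under $\QQ_n$, the configuration consists of a Poisson$(nh(T))$ number of independent points with distribution function $h/h(T)$; there are none if $h(T)=0$. The Glivenko--Cantelli theorem and the law of large numbers give
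\begin{equation}\label{eq:lln}
\|X^n-h\|\to0,\qquad\int\ell\,dX^n\to\int\ell\,dh\qquad\text{in $\QQ_n$-probability.}
\end{equation}

We have, $\QQ_n$-almost surely,
\[
\xi_n:=\frac1n\log\frac{L(nh')}{L(\lambda^n)}
=\int\ell\,dX^n-\int\log\frac{\lambda^n_t}{ng(t)}\,dX^n(t)-\int_0^T\Big(h'(t)-\frac{\lambda^n_t}{n}\Big)\,dt.
\]
Since $g$ is continuous, \eqref{eq:G} gives $|\lambda^n_t/n-g(t)|\leq\mu/n+2\alpha\|X^n-h\|$ for $0<t\leq T$. Also $g\geq e^{-\beta T}$. By \eqref{eq:lln}, the middle integral therefore tends to zero, and
\[
\xi_n\to\int_0^T(\ell h'-h'+g)\,dt=I_N(h)\qquad\text{in $\QQ_n$-probability.}
\]
For $\delta>0$, the event $E_n=\{\|X^n-h\|<\delta,\ \xi_n\leq I_N(h)+\delta\}$ thus has $\QQ_n(E_n)\to1$, and
\[
\PP(\|X^n-h\|<\delta)\geq\int_{E_n}L(\lambda^n)\,d\sigma\geq e^{-n(I_N(h)+\delta)}\,\QQ_n(E_n).
\]
If $h\in B^o$, then $B$ contains the ball of radius $\delta$ about $h$ for all small $\delta$. Hence $\liminf_n\frac1n\log\PP(X^n\in B)\geq-I_N(h)$, which is the lower bound.

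\medskip\noindent\textbf{Step 4.} \emph{Contraction and duality.}
Applying (F3) to the inclusion $\M\subset D[0,T]$ gives the sample-path part of Theorem~\ref{thm:N}. Next apply it to $G$, which is continuous by \eqref{eq:G}. By \eqref{eq:dg}, $G$ maps $\AC_0^+[0,T]$ bijectively onto $\{g\in\AC_1[0,T]:g'\geq-\beta g\text{ a.e.}\}$, with $h'=(g'+\beta g)/\alpha$. The rate function of $Z^n/n=GX^n$ is therefore $I_Z$. This is the sample-path part of Theorem~\ref{thm:Z}.

Finally, let $\pi(h)$ be either $Gh(T)$ or $h(T)$. By (F3), $\pi(X^n)$ satisfies the LDP on $\R$ with good rate function
\[
V(x)=\inf\{I_N(h):h\in\M,\ \pi(h)=x\},
\]
which is the infimum in \eqref{eq:J} or \eqref{eq:H}, respectively. The map $\pi$ takes values in the closed set $[e^{-\beta T},\infty)$ in the first case and $[0,\infty)$ in the second, so the LDP also holds on the stated half-lines.

The function $V$ is lower semicontinuous because it is good, and it is somewhere finite because $I_N(0)\leq T$. It is convex because $\pi$ is affine and $I_N$ is a supremum of affine functionals. By Lemma~\ref{lem:ode}(ii),
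\[
V^*(\theta)=\sup_{h\in\M}\{\theta\pi(h)-I_N(h)\}=
\begin{cases}
a(T;\theta,0)=A(T;\theta)&\text{if }\pi(h)=Gh(T),\\[2pt]
a(T;0,\theta)=C(T;\theta/\alpha)-\theta/\alpha&\text{if }\pi(h)=h(T).
\end{cases}
\]
Now (F4) gives the second equalities in \eqref{eq:J} and \eqref{eq:H}. Both theorems are proved. \qed

\begin{thebibliography}{99}

\bibitem{DVJ} D.~J. Daley and D.~Vere-Jones. \emph{An Introduction to the Theory of Point Processes}, Vol.~I, 2nd ed. Springer, 2003.

\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.

\bibitem{FK} J.~Feng and T.~G. Kurtz. \emph{Large Deviations for Stochastic Processes}. American Mathematical Society, 2006.

\bibitem{GWZ} F.~Gao, Y.~Wang and L.~Zhu. Fluctuations, moderate and large deviations about hydrodynamic limits of space-time Hawkes processes. arXiv:2611.08339, 2026.

\bibitem{FGZ} F.~Gao and L.~Zhu. Some asymptotic results for nonlinear Hawkes processes. \emph{Stochastic Process. Appl.} 128 (2018), 4051--4077. arXiv:1702.05852.

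\bibitem{FGZmf} F.~Gao and L.~Zhu. Large deviations for the mean-field limit of Hawkes processes. arXiv:2301.07585, 2023.

\bibitem{GZ} X.~Gao and L.~Zhu. Large deviations and applications for Markovian Hawkes processes with a large initial intensity. \emph{Bernoulli} 24(4A) (2018), 2875--2905. arXiv:1603.07222.

\bibitem{Hawkes} A.~G. Hawkes. Spectra of some self-exciting and mutually exciting point processes. \emph{Biometrika} 58 (1971), 83--90.

\bibitem{KOV} C.~Kipnis, S.~Olla and S.~R.~S. Varadhan. Hydrodynamics and large deviation for simple exclusion processes. \emph{Comm. Pure Appl. Math.} 42 (1989), 115--137.

\bibitem{LP} R.~Sh. Liptser and A.~A. Pukhalskii. Limit theorems on large deviations for semimartingales. \emph{Stochastics Stochastics Rep.} 38 (1992), 201--249.

\bibitem{LS} J.~Lynch and J.~Sethuraman. Large deviations for processes with independent increments. \emph{Ann. Probab.} 15 (1987), 610--627.

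\bibitem{PR} R.~I.~A. Patterson and D.~R.~M. Renger. Large deviations of reaction fluxes. arXiv:1802.02512, 2018.

\bibitem{PW} A.~A. Puhalskii and W.~Whitt. Functional large deviation principles for first-passage-time processes. \emph{Ann. Appl. Probab.} 7 (1997), 362--381.

\bibitem{Rock} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{SW} A.~Shwartz and A.~Weiss. \emph{Large Deviations for Performance Analysis}. Chapman \& Hall, 1995.

\end{thebibliography}

\end{document}
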